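\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bdy}{\partial}

\begin{document}

\title{Almost every Lorenz knot is hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the proportion of orbits of period $n$ on the Lorenz template that are not hyperbolic knots decays exponentially in $n$. A similar statement holds for modular knots ordered by trace. Both follow from an explicit criterion: if the word of a Lorenz knot contains four fixed subwords, then the knot is hyperbolic unless the word becomes a proper power when its long runs are shortened. For the satellites among these knots, we prove the Lorenz satellite conjecture of de Paiva and Purcell under a generic hypothesis on the repeating word.
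\end{abstract}

\maketitle

\section{Introduction}

Lorenz knots are the periodic orbits on the Lorenz template, a branched surface with two ears that models the Lorenz attractor. An orbit is recorded by a primitive cyclic word in the letters $L$ and $R$, listing the ears it visits, and its \emph{period} is the length of the word. Birman and Williams developed the knot theory of these orbits~\cite{BW}. Ghys proved that reading the word as a product of the two standard unipotent matrices gives a closed orbit of the modular flow, or \emph{modular knot}, with the same knot type in $S^3$~\cite{Ghys}.

By Thurston, a nontrivial knot is a torus knot, a satellite, or hyperbolic~\cite{Thurston}. All three types occur among Lorenz knots, and Birman and Kofman asked which Lorenz knots are hyperbolic~\cite{BK}. The answer is known for various families. Lee treated twisted torus knots~\cite{Lee}. De Paiva and Purcell proved hyperbolicity after sufficiently many full twists on certain parent links~\cite{dPP, dPP2}, and de Paiva gave criteria involving arithmetic conditions on the parameters of a minimal braid~\cite{dP}. Gomes, Franco and Silva proposed families defined by their words, conditionally on a conjecture attributed to Morton~\cite{GFS}. We are not aware of an earlier result that applies to a positive proportion of orbits.

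In this paper we answer the question for almost all orbits.

\begin{theorem}\label{Thm:Generic}
There are constants $C,\epsilon>0$ with the following properties.
\begin{enumerate}
\item Among orbits of period $n$ on the Lorenz template, the proportion that are not hyperbolic knots is at most $Ce^{-\epsilon n}$.
\item Among modular knots of trace at most $X$, the proportion that are not hyperbolic knots in $S^3$ is at most $CX^{-\epsilon}$.
\end{enumerate}
\end{theorem}

Here we count orbits, not isotopy classes. The complement of a modular knot \emph{together with the trefoil} is known to be hyperbolic~\cite{FH}. That does not decide the geometry of the knot alone, as the torus knots show.

Theorem~\ref{Thm:Generic} comes from a criterion that can be checked by looking at the word. Write the word as
\[ L^{e_1}R^{e_2}\cdots L^{e_{2t-1}}R^{e_{2t}}, \qquad e_n\geq 1, \]
with indices modulo $2t$. We call the $n$-th factor \emph{block $n$}, and $e_n$ its \emph{length}.

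\begin{definition}\label{Def:Mixing}
A cyclic word is \emph{mixing} if it contains each of
\[ L^5R^5, \qquad R^5L^5, \qquad L^5RL^5, \qquad R^5LR^5. \]
An integer $N\geq 5$ is \emph{admissible} for the word if, for each letter, neither $\min(e_{n-1},4)$ nor $\min(e_{n+1},4)$ is constant as $n$ ranges over the blocks of that letter with $e_n\geq N$. The \emph{$N$-truncation} is obtained by replacing every $e_n$ by $\min(e_n,N-1)$.
\end{definition}

Note that $N=5$ is admissible for every mixing word.

\begin{theorem}\label{Thm:Criterion}
Let $K$ be a Lorenz knot with a mixing word, and let $N$ be admissible. Then $K$ is not a torus knot. If $K$ is a satellite with winding number $w$, then $w\geq 2$ and the $N$-truncation is a $w$-th power.

In particular, $K$ is hyperbolic unless its word becomes a proper power when every block of length greater than four is shortened to length four.
\end{theorem}

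For instance, every mixing word containing $LR^2L$ exactly once gives a hyperbolic knot. The exception in the theorem is needed. If $v$ is a primitive mixing word, written as its lexicographically least rotation, then $Lv^w$ is one of the cables constructed in~\cite[Theorem~6.2]{BW}.

We also study the satellites that remain. De Paiva and Purcell disproved Morton's conjecture that satellite Lorenz knots are cables. Extending a question of Birman and Kofman, they proposed the following replacement~\cite[Conjecture~1.2]{dPP}.

\begin{conjecture}[Lorenz satellite conjecture]\label{Conj:Satellite}
If a Lorenz knot is a satellite, then the companion is a Lorenz knot, and so is the zero-framed pattern when its solid torus is embedded in $S^3$ in the standard way.
\end{conjecture}

They verified it for several families, and Ito showed that the companion and pattern are always closed positive braids with a full twist~\cite{Ito}. In an $N$-truncated word, call a block \emph{long} if its length is $N-1$. Cutting the cyclic word after each long block divides it into \emph{segments}.

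\begin{theorem}\label{Thm:Satellite}
Let $K$ be a Lorenz knot with a mixing word, and let $N$ be admissible. Suppose $K$ is a satellite with winding number $w$, and write its $N$-truncation as $u^w$. If the segments of the cyclic word $u$ are pairwise distinct, then the companion and the pattern are Lorenz knots.
\end{theorem}

The hypothesis on segments restricts neither $w$ nor the original lengths of the long blocks, and it is generic in the sense of Proposition~\ref{Prop:Segments}. We do not prove Conjecture~\ref{Conj:Satellite} in full. It remains open for words that are not mixing, and when $u$ has a repeated segment.

The proofs use work of Ito and Kawamuro to pass from the knot to curves that are periodic under its minimal braid. The main new step is an inequality for intersection numbers, Proposition~\ref{Prop:Inequality}. It is modelled on the classical inequalities for products of Dehn twists; see~\cite[Chapter~3]{FM}. Its advantage is that it holds however the strands are shuffled between the twists. Our coordinates come from the familiar coding of modular geodesics by two continued fractions~\cite{Series}.

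\subsection{Organisation}
Section~\ref{Sec:Braids} describes the minimal braid and its action on curves. Section~\ref{Sec:OneEar} proves the inequality, and Section~\ref{Sec:BothEars} deduces Theorem~\ref{Thm:Criterion}. We prove Theorem~\ref{Thm:Generic} in Section~\ref{Sec:Counting} and Theorem~\ref{Thm:Satellite} in Section~\ref{Sec:Satellites}.

\section{Braids and cylinders}\label{Sec:Braids}

In this section we express the minimal braid of a Lorenz knot $K$ in terms of its block lengths. Assume $t\geq 2$. Define continued fractions
\[ p_n=[0;e_{n-1},e_{n-2},\dots], \qquad f_n=[0;e_{n+1},e_{n+2},\dots], \qquad s_n=e_n+f_n. \]
Thus $p_{n+1}=1/(e_n+p_n)$ and $s_{n+1}=1/f_n$. The word is primitive, so the $f_n$ are distinct for blocks of the same letter.

\subsection{The minimal braid}
Write $\delta_d=\sigma_1\cdots\sigma_{d-1}$, and let $\Delta$ denote the half twist. Let $S$ be a finite set of irrational numbers greater than $1$, distinct modulo $1$. Define a braid on $|S|$ strands by
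\[ A(S)=\prod_r \delta_{d(r)}, \qquad d(r)=\#\{s\in S : s>r-1\}, \]
where $r$ runs in decreasing order through the numbers $s-j>2$ with $s\in S$ and $j\geq 0$ an integer. The indices $d(r)$ are nondecreasing along the product.

To read this braid, label the strands at the top by the elements of $S$ in decreasing order. Give each strand a value, initially its label. The factor for $r$ takes the first strand, whose value is $r$, and lowers its value to $r-1$. It moves this strand over the next $d(r)-1$ strands, which restores the decreasing order of values. Three facts follow.
\begin{enumerate}
\item[(A1)] At the bottom, the strands are in decreasing order of the fractional parts of their labels.
\item[(A2)] Keeping only the strands labelled by $S'\subset S$ gives $A(S')$.
\item[(A3)] If every element of $S$ has integer part $e$, then $A(S)=\Delta^{2(e-1)}$.
\end{enumerate}

\begin{theorem}[Birman--Williams, Birman--Kofman]\label{Thm:BW}
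Let $S_L=\{s_n : n \text{ odd}\}$ and $S_R=\{s_n : n \text{ even}\}$. Then $K$ is the closure of the $t$-strand braid
\[ \beta=A(S_L)\,\Delta\,A(S_R)\,\Delta. \]
Conversely, if each of $B$ and $B'$ is a product of braids $\delta_d$ with nondecreasing indices, then the closure of $B\Delta B'\Delta$ is a Lorenz link.
\end{theorem}

This is \cite[Section~5]{BW} and \cite[Lemma~1 and Theorem~2]{BK}; see also \cite[Theorem~3.9]{dP}. To translate, note that the points of $K$ on the left half of the branch line correspond to the numbers $r=s_n-j>1$ with $n$ odd, decreasing from left to right. When $r>2$, the strand from $r$ returns at $r-1$, which is $d(r)$ places to the right, and it contributes $\delta_{d(r)}$ to the minimal braid. The right ear contributes $A(S_R)$ with each $\sigma_i$ replaced by $\sigma_{t-i}$, that is, $\Delta^{-1}A(S_R)\Delta$. The only other factor is a full twist.

By (A1), the strand of $\beta$ starting at $s_n$ has label $s_{n+1}$ in $A(S_R)$, and ends in the position of $s_{n+2}$.

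\begin{theorem}[Ito, Ito--Kawamuro]\label{Thm:Ito}
If $K$ is a torus knot, then $\beta$ is periodic. If $K$ is a satellite with winding number $w$, then $w\geq 2$, $t=kw$ with $k\geq 2$, and the companion torus is isotopic to the suspension of $k$ disjoint curves in the punctured disc. These curves are cyclically permuted by $\beta$, and each encloses $w$ punctures.
\end{theorem}

\begin{proof}
The braid $\Delta^{-2}\beta$ is positive. It involves every generator, because its permutation is a $t$-cycle. Hence $\beta$ has fractional Dehn twist coefficient greater than one~\cite[Lemma~5.4]{Ito}. For such a braid, the closure has Seifert fibred complement only if the braid is periodic~\cite[Theorem~8.4]{IK}, and every companion torus is the suspension of an essential invariant multicurve~\cite[Theorem~5.3]{Ito}. The curves forming one torus are cyclically permuted. They enclose all the punctures since $K$ is a knot.
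\end{proof}

\subsection{The cylinder}
Consider the cylinder $\RR^2/\ZZ(1,-1)$, with coordinates $(x,y)$. Add one point at the end $x+y\to+\infty$, obtaining an open disc $D$. Put
\[ z_n=(p_n,\,e_n+f_n)=(e_n+p_n,\,f_n)\in D. \]
Let $D_L$ be a copy of $D$ punctured at the $z_n$ with $n$ odd, and $D_R$ a copy punctured at those with $n$ even. A \emph{curve} is a simple closed curve in one of these, usually taken up to isotopy, and $i(\cdot,\cdot)$ is geometric intersection number.

The strips
\[ I=(0,1)\times(1,\infty) \qquad\text{and}\qquad O=(1,\infty)\times(0,1) \]
each embed in $D$ and contain all the punctures. So either inclusion induces a bijection on isotopy classes of curves. The map $g(x,y)=(1/x,1/y)$ takes $O$ to $I$ and $z_n$ to $z_{n+1}$. Isotoping a curve into $O$ and applying $g$ therefore defines bijections from curves in $D_L$ to curves in $D_R$, and from curves in $D_R$ to curves in $D_L$. Denote both by $G$.

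Whenever punctures in a planar disc have distinct $y$-coordinates, we identify that disc with the standard one as follows: include it in $\RR^2$, slide the punctures horizontally onto a vertical line, and number them by decreasing $y$. We identify $D_L$ and $D_R$ with the standard disc by applying this to $I$.

\begin{lemma}\label{Lem:Model}
With a suitable choice of orientation of $D$, the map $G$ acts on curves in $D_L$ as $A(S_L)\Delta$, and on curves in $D_R$ as $A(S_R)\Delta$. Thus $G^2$ acts on curves in $D_L$ as $\beta$.
\end{lemma}

\begin{proof}
For $r\geq 2$, not congruent to any $s_n$ modulo $1$, let
\[ I_r=\big((0,1)\times(1,r)\big)\cup\big((0,\infty)\times(r-1,r)\big). \]
This planar disc embeds in $D$. It contains $z_n$ at $(p_n+j,s_n-j)$, where $j\geq 0$ is least with $s_n-j<r$. For large $r$ it gives the same identification with the standard disc as $I$, while $I_2$ is a translate of $O$.

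As $r$ decreases, the identification changes only when $r$ passes the $y$-coordinate of the first puncture. That puncture then leaves the top edge of the horizontal strip and reappears at its bottom edge. Slide it in the positive $x$-direction towards the added point of $D$, where the two edges meet. We see that it passes the $d(r)-1$ punctures with $y$-coordinate in $(r-1,r)$, all on the side where $x$ is large, and passes no others. Orient $D$ so that this move is $\delta_{d(r)}$. Then the change from $I$ to $O$ is $A(S_L)$ in $D_L$, and $A(S_R)$ in $D_R$. Finally $g$ reverses the order of both coordinates, so it acts as a half turn, which on curves is $\Delta$.
\end{proof}

For $m\geq 1$, the square
\[ Q_m=(0,1)\times(m,m+1)=(m,m+1)\times(0,1)\subset D \]
contains exactly the punctures with $e_n=m$. Let $\alpha_m$ be the curve running horizontally from $(0,m+1)$ to $(1,m+1)=(0,m+2)$, and then vertically back to $(0,m+1)$. It bounds a closed disc $Y_m$ containing the squares $Q_j$ with $j>m$. So $\alpha_m$ is isotopic to the boundary of a rectangle in $I$ enclosing the punctures with $e_n>m$. It is also isotopic to the boundary of such a rectangle in $O$. We write $\alpha_m^L$ or $\alpha_m^R$ to specify the disc.

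\section{Twisting around one ear}\label{Sec:OneEar}

In this section we compare the curves $\alpha^L_m$ with curves coming from the previous and next visits to the right ear. The same statements hold with $L$ and $R$ exchanged.

\begin{proposition}\label{Prop:Inequality}
Let $a,b\in\{1,2,3\}$ and $N\geq 5$. Suppose the word contains $R^5LR^5$. Suppose also that among the $L$-blocks with $e_n\geq N$, each of the conditions
\[ e_{n-1}\leq a, \qquad e_{n-1}>a, \qquad e_{n+1}\leq b, \qquad e_{n+1}>b \]
holds for some $n$. Put $P=G(\alpha^R_a)$ and $F=G^{-1}(\alpha^R_b)$. Then every essential curve $\gamma$ in $D_L$ satisfies
\[ \sum_{m=1}^{N-2} i(\gamma,\alpha^L_m)\leq i(\gamma,P)+i(\gamma,F). \]
If the right side is zero, then $\gamma$ is isotopic into one of $Q_1,\dots,Q_{N-2}$ or into $Y_{N-2}$.
\end{proposition}

\begin{proof}
Put $\xi=1/(a+1)$ and $\eta=1/(b+1)$. Then $e_{n-1}>a$ means $p_n<\xi$, and $e_{n+1}>b$ means $f_n<\eta$. By the description of $\alpha_m$ as the boundary of a rectangle, we may take
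\[ P=\bdy\big([0,\xi]\times[1+\varepsilon,H]\big), \qquad F=\bdy\big([1+\varepsilon,H]\times[0,\eta]\big). \]
Here $\varepsilon>0$ is small, and $H$ is large and generic, so that the curves are transverse in $D$. Regard $P\cup F$ as a graph with vertices at the crossings. The vertical part of $\alpha_m$ lies in $P$ and its horizontal part lies in $F$. Thus $\alpha_1,\dots,\alpha_{N-2}$ are cycles in this graph, with no edges in common.

Write $Y=Y_{N-2}$. We will put $P$ and $F$ in minimal position by an isotopy supported in the interior of $Y$. Recall that two curves are in minimal position when no complementary region is an unpunctured bigon~\cite[Proposition~1.7]{FM}.

\smallskip

\underline{Step 1: there is no unpunctured bigon outside $Y$.}
For $2\leq m\leq N-2$, the graph contains $\bdy Q_m$ and divides $Q_m$ into four quadrilaterals. In $Q_1=(0,1)\times(1,2)$, the two curves cross at $(\varepsilon,1+\varepsilon)$ and $(\xi,1+\eta)$. Outside $Y_1$ there are therefore five regions. One is an unpunctured annulus containing the end of $D$, and three are quadrilaterals in $Q_1$. The last is the bigon $(\varepsilon,\xi)\times(1+\varepsilon,1+\eta)$. It contains the puncture of the middle block of $R^5LR^5$.

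\smallskip

\underline{Step 2: arcs of $P$ that start on $\bdy Y$.}
The vertices on $\bdy Y$ are
\[ (0,N-1), \qquad (0,N-1+\eta), \qquad (0,N), \qquad (\xi,N-1). \]
The arc $P\cap Y$ starts at $(0,N-1)$, runs up $x=0$, crosses at height $H$, and runs down $x=\xi$ to $(\xi,N-1)$. We claim that no subarc joining a vertex on $\bdy Y$ to another vertex is homotopic, rel endpoints in the punctured disc $Y$, to an arc of $F\cap Y$.

By hypothesis, the punctures with $e_n\geq N$ are divided nontrivially by the condition $p_n<\xi$, and also by the condition $f_n<\eta$. Given two nontrivial divisions of a set into two parts, some pair is separated by both. So there are two such punctures $z,z'$ whose $f$-values are respectively less than and greater than $\eta$, and exactly one of which has $p$-value less than $\xi$.

Draw rays $\rho,\rho'$ from $z,z'$ in the negative $x$-direction. They are disjoint, they run to the end of $D$, and they miss $F\cap Y$. Recording signed crossings with the rays assigns to each path an element of the free group on $\rho,\rho'$, which is invariant under homotopy rel endpoints. It suffices to show that our subarcs give nontrivial elements.

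The ray from $(p,e+f)$ meets $x=0$ at the heights $f+j$ for integers $j\leq e$. It meets $x=\xi$ at the same heights, except that $j=e$ is omitted when $p<\xi$. Let $W$ and $W'$ be the positive words read going up $x=0$ and $x=\xi$ respectively, starting from height $N-1$. Then
\[ W=\rho\rho'\rho\rho'\cdots, \qquad W'=\rho\rho'\cdots, \qquad |W'|=|W|-1, \]
and $P\cap Y$ reads $W(W')^{-1}$.

Each edge of $P\cap Y$ incident to a vertex on $\bdy Y$ crosses a ray, so our subarc reads a nonempty word. If all its letters have the same sign, we are done. Otherwise it reads $V(V')^{-1}$, where $V$ and $V'$ are terminal subwords of $W$ and $W'$, and this is trivial only if $V=V'$. Since one endpoint lies on $\bdy Y$, either $|V|\geq|W|-2$ or $V'=W'$. So the common length would be $|W|-1$ or $|W|-2$. In the first case $V$ begins with $\rho'$ and $V'$ with $\rho$. In the second case $V$ begins with $\rho$ and $V'$ with $\rho'$. This proves the claim.

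\smallskip

\underline{Step 3: minimal position.}
By Steps 1 and 2, any unpunctured bigon region lies in $Y$ and has no corner on $\bdy Y$. Since $\bdy Y$ is a union of edges, the closed bigon lies in the interior of $Y$. Remove it by isotoping $P$. The remaining vertices are unchanged, and the arcs of $P$ between them change only by homotopy. So Steps 1 and 2 still apply, and we may repeat. We arrive at minimal position without changing the graph on or outside $\bdy Y$.

Now isotope $\gamma$ into minimal position with both $P$ and $F$, missing the vertices. This is possible because $P$ and $F$ form no bigon: pushing $\gamma$ across an innermost bigon with one of them does not increase its intersection with the other. Then
\[ \sum_{m=1}^{N-2} i(\gamma,\alpha_m)\leq\sum_{m=1}^{N-2}|\gamma\cap\alpha_m|\leq|\gamma\cap(P\cup F)|=i(\gamma,P)+i(\gamma,F). \]
If the right side vanishes, $\gamma$ lies in a complementary region. It is essential, so it does not lie in the unpunctured annulus. By Step 1, every other region lies in $Y$ or in one of $Q_1,\dots,Q_{N-2}$.
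\end{proof}

\section{Twisting around both ears}\label{Sec:BothEars}

In this section we combine the inequalities for the two ears.

\begin{proposition}\label{Prop:Periodic}
Suppose the word is mixing and $N$ is admissible. Let $\TT$ be a finite $G$-invariant set of isotopy classes of essential curves in $D_L\sqcup D_R$. Then each curve of $\TT$ is isotopic into one of $Q_1,\dots,Q_{N-2}$ or into $Y_{N-2}$.
\end{proposition}

\begin{proof}
Let $\ell_m$ be the sum of $i(\gamma,\alpha^L_m)$ over the curves of $\TT$ in $D_L$, and let $r_m$ be the corresponding sum in $D_R$. Since $G$ exchanges these two sets of curves bijectively, summing over the curves in $D_L$ gives
\[ \sum_\gamma i(\gamma,G\alpha^R_a)=r_a, \qquad \sum_\gamma i(\gamma,G^{-1}\alpha^R_b)=r_b. \]

The subwords $L^5RL^5$, $R^5L^5$ and $L^5R^5$ supply the four conditions of Proposition~\ref{Prop:Inequality}, with $5$ in place of $N$ and with $a=b=m$, for each $m\in\{1,2,3\}$. The same is true with the letters exchanged. Hence
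\[ \ell_1+\ell_2+\ell_3\leq 2r_m \qquad\text{and}\qquad r_1+r_2+r_3\leq 2\ell_m \qquad (m=1,2,3). \]
Adding these six inequalities gives $3\Sigma\leq 2\Sigma$, where $\Sigma=\sum_{m\leq 3}(\ell_m+r_m)$. So $\ell_m=r_m=0$ for $m\leq 3$.

Since $N$ is admissible, there are $a,b\in\{1,2,3\}$ for which Proposition~\ref{Prop:Inequality} applies with this $N$. Its right side vanishes for every curve of $\TT$ in $D_L$, because $r_a=r_b=0$. Its last assertion gives the result in $D_L$. The argument in $D_R$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
A mixing word has at least three $L$-blocks. So there is an essential curve enclosing just two punctures, one with $e_n=1$ and one with $e_n\geq 5$. By Proposition~\ref{Prop:Periodic}, its orbit under $G$ is infinite. Thus $\beta$ is not periodic, by Lemma~\ref{Lem:Model}, and $K$ is not a torus knot, by Theorem~\ref{Thm:Ito}.

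Suppose $K$ is a satellite with winding number $w$. Let $\TT$ consist of the $k=t/w$ curves in $D_L$ given by Theorem~\ref{Thm:Ito}, together with their images in $D_R$. The map $G$ sends $z_n$ to $z_{n+1}$ and permutes these $2k$ curves cyclically. So each curve encloses the punctures $z_n$ in one residue class modulo $2k$. By Proposition~\ref{Prop:Periodic}, $\min(e_n,N-1)$ is constant on each class. Hence the $N$-truncation is a $w$-th power.

The last statement follows by taking $N=5$ and applying Thurston's trichotomy.
\end{proof}

\section{Counting hyperbolic knots}\label{Sec:Counting}

In this section we show that Theorem~\ref{Thm:Criterion} applies to almost every word.

Let $\mathcal{B}_t$ be the set of sequences $(e_1,\dots,e_{2t})$ of positive integers satisfying at least one of the following.
\begin{enumerate}
\item[(a)] No seven consecutive terms have the form $(*,*,1,*,*,1,*)$, with each $*$ at least $5$.
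\item[(b)] The sequence $\min(e_n,4)$ has period $2k$ for some $k\leq t/2$.
\end{enumerate}
Seven blocks as in (a) contain all four subwords of Definition~\ref{Def:Mixing}, whichever letter they begin with. So by Theorem~\ref{Thm:Criterion}, every non-hyperbolic orbit other than $L$ and $R$ is given by a sequence in some $\mathcal{B}_t$.

\begin{lemma}\label{Lem:Probability}
There are $C>0$ and $\theta<1$ with the following property. Let $e_1,e_2,\dots$ be random positive integers such that, conditional on any values of the earlier terms, each of the events $e_n=1$ and $e_n\geq 5$ has probability at least $1/16$. Then $(e_1,\dots,e_{2t})$ lies in $\mathcal{B}_t$ with probability at most $C\theta^t$.
\end{lemma}

\begin{proof}
Dividing the sequence into groups of seven shows that (a) has probability at most $(1-16^{-7})^{\lfloor 2t/7\rfloor}$. For fixed $k$, condition (b) prescribes $\min(e_n,4)$ in terms of earlier terms for each $n>t$. This excludes one of the two events each time. So (b) has probability at most $t(15/16)^t$.
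\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Generic}]
For (1), let the terms be independent, taking the value $j$ with probability $2^{-j}$. Lemma~\ref{Lem:Probability} applies, and each sequence with sum $n$ has probability $2^{-n}$. So $\mathcal{B}_t$ contains at most $C2^n\theta^t$ sequences with sum $n$. It also contains at most $\binom{n-1}{2t-1}$ of them. The number of non-hyperbolic orbits of period $n\geq 2$ is therefore at most
\[ \sum_{j<n/4}\binom{n-1}{j}+C2^n\sum_{t\geq n/8}\theta^t, \]
which is $O(\lambda^n)$ for some $\lambda<2$. The number of all orbits of period $n$ is asymptotic to $2^n/n$.

For (2), let the $e_n$ be the continued fraction digits of a uniformly random point of $(0,1)$. Suppose the first several digits are given, and let $q'\leq q$ be the denominators of the last two convergents. These digits have probability $1/(q(q+q'))\geq 1/(2q^2)$. Conditional on them, the next digit is at least $j$ with probability $(q+q')/(jq+q')$. So it equals $1$ with probability at least $1/3$, and is at least $5$ with probability at least $1/5$. Again Lemma~\ref{Lem:Probability} applies.

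The trace of the word is the trace of $\prod_{n=1}^{2t}\left(\begin{smallmatrix}e_n&1\\1&0\end{smallmatrix}\right)$, whose upper left entry is the denominator $q$ of $[0;e_1,\dots,e_{2t}]$. If the trace is at most $X$, then $e_1\cdots e_{2t}\leq q\leq X$. Hence $\mathcal{B}_t$ contains at most $2CX^2\theta^t$ such sequences. The number of all such sequences of length $2t$ is at most
\[ \sum_{e_1,\dots,e_{2t}\geq 1}\Big(\frac{X}{e_1\cdots e_{2t}}\Big)^{3/2}=X^{3/2}\zeta(3/2)^{2t}\leq 7^tX^{3/2}. \]
Use the second bound for $t\leq\frac14\log_7X$, and the first for larger $t$. This gives $O(X^{2-c})$ non-hyperbolic modular knots for some $c>0$. By the prime geodesic theorem, the number of all modular knots of trace at most $X$ is asymptotic to $X^2/(2\log X)$; see~\cite{Sarnak}.
\end{proof}

\section{Companions and patterns}\label{Sec:Satellites}

In this section we prove Theorem~\ref{Thm:Satellite}. Let $K$, $N$, $w$ and $u$ be as in its statement. Let $k=t/w$, and let $\TT$ be the set of $2k$ curves from the proof of Theorem~\ref{Thm:Criterion}. A \emph{class} is a residue class of blocks modulo $2k$, so each curve of $\TT$ encloses one class. A block of $K$ is long if $e_n\geq N-1$.

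Call a curve \emph{free} if it has intersection number zero with every curve of $\TT$. The map $G$ preserves free curves. A free curve enclosing the same punctures as a curve of $\TT$ is isotopic to it, since the two cobound an unpunctured annulus. This also holds after forgetting some punctures, provided the curves still enclose at least one.

Let $\omega^+(n)$ be the part of the truncated word that starts with block $n$ and ends with the first long block at or after $n$. The blocks $j$ with $\omega^+(j)=\omega^+(n)$ are those of the same letter for which $s_j$ lies in a certain interval. Let $c^+(n)$ be the boundary of a rectangle in $I$ enclosing exactly their punctures. Reading backwards, define in the same way $\omega^-(n)$ and a curve $c^-(n)$ bounding a rectangle in $O$.

\begin{lemma}\label{Lem:Free}
The curves $c^+(n)$ and $c^-(n)$ are free.
\end{lemma}

\begin{proof}
We use induction on the number of blocks in $\omega^+(n)$. If block $n$ is long, then $c^+(n)=\alpha_{N-2}$, which is free by Proposition~\ref{Prop:Periodic}.

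Otherwise put $m=e_n\leq N-2$. By induction $J=G^{-1}c^+(n+1)$ is free. It bounds a rectangle in $O$, and we may take $c^+(n)$ to bound a rectangle in $Q_m$ enclosing the same punctures of $Q_m$ as $J$. Let $\gamma\in\TT$. By Proposition~\ref{Prop:Periodic}, either $\gamma$ is isotopic off $Q_m$ and so misses $c^+(n)$, or we may assume $\gamma\subset Q_m$. In the second case, forget the punctures outside $Q_m$. Then $J$ becomes isotopic to $c^+(n)$, and it still has intersection number zero with $\gamma$. The inclusion of $Q_m$ now induces a bijection on curves that preserves intersection numbers. So $\gamma$ and $c^+(n)$ can be made disjoint within $Q_m$.

The proof for $c^-(n)$ is the same, with $I$ and $O$ exchanged and $G$ inverted.
\end{proof}

\begin{lemma}\label{Lem:OneClass}
For each letter, the length $e_n$ is constant on every class of blocks of that letter, with at most one exception.
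\end{lemma}

\begin{proof}
Suppose not. Choose blocks $m,n$ in one class with $e_m>e_n$, and blocks $m',n'$ in another class of the same letter with $e_{m'}>e_{n'}$. All four blocks are long, since truncated lengths are constant on classes.

The segments of $u$ are distinct, so $\omega^+(n+1)\neq\omega^+(n'+1)$. The word $\omega^-(n-1)$ determines the segment ending at $n$, so also $\omega^-(n-1)\neq\omega^-(n'-1)$. It follows that the $f$-values of the two classes lie in disjoint intervals, and so do their $p$-values.

Forget all punctures except $z_m,z_n,z_{m'},z_{n'}$. The curves $Gc^-(n-1)$ and $G^{-1}c^+(n+1)$ now enclose exactly $z_m$ and $z_n$. By Lemma~\ref{Lem:Free} both are isotopic to the curve of $\TT$ around that class. They bound rectangles in $I$ and $O$ respectively. Hence the straight arc from $z_m$ to $z_n$ in $I$ is isotopic to the straight arc in $O$. The loop formed by these two arcs therefore has winding number zero about $z_{m'}$.

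Compute this winding number using the ray from $z_{m'}$ in the negative $x$-direction. The ray misses the arc in $O$, since $f_{m'}$ is not between $f_m$ and $f_n$. Its crossings with the arc in $I$ all have the same sign, so there are none.

Write $[\,\cdot\,]$ for $1$ if a statement holds and $0$ otherwise. The lowest height on the arc in $I$ congruent to $f_{m'}$ modulo $1$ is $e_n+f_{m'}+[f_{m'}<f_m]$. This height is attained because $e_m>e_n$. The ray crosses the arc there whenever this height is at most $s_{m'}-[p_{m'}<p_m]$. Since there is no crossing,
\[ e_{m'}\leq e_n-1+[f_{m'}<f_m]+[p_{m'}<p_m]. \]
Exchanging the two classes gives
\[ e_m\leq e_{n'}-1+[f_m<f_{m'}]+[p_m<p_{m'}]. \]
Adding, we obtain $e_m+e_{m'}\leq e_n+e_{n'}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Satellite}]
We first treat the companion. Choose a segment of $u$ with the greatest number of blocks. After cyclically permuting the factors of $\beta$ and renaming the letters if necessary, we may assume it begins at block $1$. If $\omega^+(j)=\omega^+(1)$, then by maximality $\omega^+(j)$ is an entire segment, and by distinctness $j\equiv 1\pmod{2k}$. So the free curve $c^+(1)$ encloses exactly one class, and is isotopic to a curve of $\TT$. In the standard disc it is a round circle about $w$ consecutive punctures.

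Keep the $k$ strands of $\beta$ that start at $z_1,z_3,\dots,z_{2k-1}$. One lies in each tube of the companion solid torus, and they end at $z_3,z_5,\dots,z_{2k+1}$. Joining $z_{2k+1}$ to $z_1$ inside the round circle gives a core of the solid torus, and creates no crossing with the other strands we kept. So the companion is the closure of this $k$-strand subbraid. By (A2) the subbraid has the form $A(S')\Delta A(S'')\Delta$. Its closure is a Lorenz knot by Theorem~\ref{Thm:BW}.

For the pattern, keep the $w$ strands of $\beta^k$ that start in the class of block $1$. The resulting braid is conjugate to the braid formed by $K$ inside the solid torus, with the blackboard framing of the companion braid. The zero-framed pattern is obtained by adding as many full twists as the companion braid has crossings; see~\cite[Sections~2.2 and~3]{Ito}. By (A2), the pattern is therefore the closure of
\[ \Delta^{2c}\prod_{n=1}^{2k}\big(A(S_n)\Delta\big), \qquad S_n=\{s_j : j\equiv n \pmod{2k}\}, \]
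for some $c\geq 0$, where $\Delta$ is now the half twist on $w$ strands.

By Lemma~\ref{Lem:OneClass} and (A3), there are an odd index $a$ and an even index $b$ such that every other $A(S_n)$ is a nonnegative power of the central element $\Delta^2$. Going from $A(S_a)$ to $A(S_b)$ in either cyclic direction, we pass an odd number of half twists. So the braid is conjugate to
\[ \big(A(S_a)\Delta^{2c'}\big)\,\Delta\,A(S_b)\,\Delta \]
for some $c'\geq 0$. Since $\Delta^2=\delta_w^w$, Theorem~\ref{Thm:BW} shows that its closure is a Lorenz knot.
\end{proof}

\begin{example}
Take $N=5$ and $u=L^4R^4LR^4L^4RL^4R^2$. Its segments $R^4$, $LR^4$, $L^4$, $RL^4$ and $R^2L^4$ are distinct. Let $w$ be prime, and replace the $5w$ exponents equal to $4$ in $u^w$ by any integers at least $5$ that give a primitive word. By Theorem~\ref{Thm:Criterion}, every companion torus of the resulting knot has winding number $w$. So each of these knots is either hyperbolic or a satellite satisfying Conjecture~\ref{Conj:Satellite}.
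\end{example}

Finally, we check that the hypothesis on segments is generic.

\begin{proposition}\label{Prop:Segments}
Let $v$ be a uniformly random word of length $n$, read cyclically, and let $N=\lceil 0.9\log_2 n\rceil$. With probability tending to one, $v$ is mixing, $N$ is admissible, and the $N$-truncation of $v$ has pairwise distinct segments.
\end{proposition}

\begin{proof}
A given word of length at most $N+4$ fails to occur with probability at most $(1-2^{-N-4})^{\lfloor n/(N+4)\rfloor}$, which tends to zero. Apply this to the four words of Definition~\ref{Def:Mixing}, to $LRL^NRL$ and $R^2L^NR^2$, and to the last two with the letters exchanged. This gives the first two assertions.

The expected number of pairs of long blocks separated by fewer than $N$ letters is $O(nN2^{-2N})$, which tends to zero. Suppose there is no such pair. Then two equal segments, together with the long blocks preceding them, give disjoint occurrences of one word of length $2N-1$ whose first $N-1$ letters are equal. The expected number of such pairs of occurrences is $O(n^22^{-3N})$, which also tends to zero.
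\end{proof}

For such a word $v$ and any $w\geq 2$, change the exponents that are at least $N$ in $v^w$ to arbitrary values at least $N$. Whenever the result is a satellite knot with winding number $w$, Theorem~\ref{Thm:Satellite} shows that its companion and pattern are Lorenz knots.

\begin{thebibliography}{99}

\bibitem{BK} J.~S. Birman and I.~Kofman, \emph{A new twist on Lorenz links}, J. Topol. \textbf{2} (2009), 227--248.

\bibitem{BW} J.~S. Birman and R.~F. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology \textbf{22} (1983), 47--82.

\bibitem{dP} T.~de Paiva, \emph{Lorenz links, T-links, minimal braids, positive braids with a full twist, and geometric types}, arXiv:2409.14824.

\bibitem{dPP} T.~de Paiva and J.~S. Purcell, \emph{Satellites and Lorenz knots}, arXiv:2103.09500.

\bibitem{dPP2} T.~de Paiva and J.~S. Purcell, \emph{Hyperbolic and satellite Lorenz links obtained by twisting}, arXiv:2301.01934.

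\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FH} P.~Foulon and B.~Hasselblatt, \emph{Contact Anosov flows on hyperbolic 3-manifolds}, Geom. Topol. \textbf{17} (2013), 1225--1252.

\bibitem{Ghys} \'E.~Ghys, \emph{Knots and dynamics}, International Congress of Mathematicians, Vol.~I, Eur. Math. Soc., 2007, 247--277.

\bibitem{GFS} P.~Gomes, N.~Franco and L.~Silva, \emph{Farey neighbors and hyperbolic Lorenz knots}, arXiv:1601.07070.

\bibitem{Ito} T.~Ito, \emph{Satellite fully positive braid links are braided satellite of fully positive braid links}, arXiv:2402.01129.

\bibitem{IK} T.~Ito and K.~Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata \textbf{187} (2017), 17--67.

\bibitem{Lee} S.~Lee, \emph{Satellite knots obtained by twisting torus knots: hyperbolicity of twisted torus knots}, Int. Math. Res. Not. IMRN (2018), no.~3, 785--815.

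\bibitem{Sarnak} P.~Sarnak, \emph{Class numbers of indefinite binary quadratic forms}, J. Number Theory \textbf{15} (1982), 229--247.

\bibitem{Series} C.~Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. (2) \textbf{31} (1985), 69--80.

\bibitem{Thurston} W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
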